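\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\crefname{claim}{Claim}{Claims}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\short}{\operatorname{short}}
\newcommand{\dust}{\operatorname{dust}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\step}[1]{\textit{\underline{#1}}}

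\begin{document}

\title{The running time of $\eps$-approximate minimum-entropy couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum-entropy coupling of $m$ discrete distributions is a joint distribution of least entropy that has them as marginals. Compton showed how to come within $\eps$ bits of this minimum in polynomial time when $m$ and $\eps$ are constants. Wang removed the restriction on $m$, with running time $2^{\tilde O(1/\eps^2)}$ times a polynomial, and proved a conditional lower bound with $1/\eps$ in place of $1/\eps^2$.

We close this gap, and the answer depends on $m$. We give a deterministic algorithm whose running time is $2^{\tilde O(\min\{\sqrt m,\,1/\eps\}/\eps)}$ times a polynomial. We then show that, for every $0<\gamma\le2$, a polynomial improvement of this exponent on instances with $m\le\eps^{-\gamma}$ would solve 3SAT with $N$ clauses in time $2^{N^{1-\Omega(1)}}$.
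\end{abstract}

\section{Introduction}

Let $p_1,\dots,p_m$ be probability distributions with at most $n$ states each. A \textit{coupling} is a joint distribution with these marginals, and we write $\opt$ for a coupling of least Shannon entropy. Equivalently, $\opt$ is a least random seed from which each $p_i$ can be produced by a deterministic map. Finding it is strongly NP-hard already for $m=2$ \cite{kss}. One therefore asks for an \textit{$\eps$-additive} algorithm, meaning one whose output satisfies $H(\alg)\le H(\opt)+\eps$. This paper determines how the time needed for that grows with $1/\eps$ and $m$.

\subsection{Related applications}

Both small and large values of $m$ occur in applications. For $m=2$, the optimal coupling maximizes the mutual information between two variables with given laws, which is the objective in perfectly secure steganography \cite{stego}. In entropic causal inference \cite{kocaoglu}, one couples the conditional laws of an effect given each value of a candidate cause, so $m$ is the size of an alphabet. See \cite{cgv,li,compton} for other uses.

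\subsection{Prior algorithmic guarantees}

The earlier polynomial-time algorithms have constant additive error. Cicalese, Gargano, and Vaccaro \cite{cgv} obtained one bit for $m=2$, and Li \cite{li} obtained two bits for all $m$. Compton, Katz, Qi, Greenewald, and Kocaoglu \cite{profile} showed that the greedy algorithm of \cite{kocaoglu} loses at most about $0.53$ bits for $m=2$ and about $1.22$ bits in general.

Compton \cite{compton} gave the first $\eps$-additive algorithm, with running time $n^{O(m^7 2^{6m}\log^4(1/\eps)/\eps^2)}$. The closest work to ours is that of Wang \cite{wang}. Writing $|I|$ for the bit length of the input, Wang obtains time $2^{\tilde O(1/\eps^2)}|I|^{O(1)}$ for arbitrary $m$. Wang also shows that the exponential time hypothesis (ETH) excludes time $2^{O(1/\eps^{1-c})}|I|^{O(1)}$ for every $c>0$, even when $m=2$, and treats R\'enyi entropies and other concave costs. For Shannon entropy, these results leave the power of $1/\eps$ anywhere between $1$ and $2$.

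\subsection{Our results}

Our first result is a faster algorithm.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given rational distributions $p_1,\dots,p_m$ and $0<\eps<1/2$, outputs a coupling with $H(\alg)\le H(\opt)+\eps$ in time
\[
2^{O\left(\min\{\sqrt m,\,1/\eps\}\cdot\log^6(1/\eps)/\eps\right)}\cdot|I|^{O(1)}.
\]
\end{theorem}

For constant $m$ the exponent is $\tilde O(1/\eps)$, which meets Wang's lower bound. The theorem improves on Wang's exponent whenever $m\le\eps^{-2+\Omega(1)}$. Our second result shows that the dependence on $\sqrt m$ is necessary.

\begin{theorem}\label{thm:hard}
Let $0<\gamma\le2$ and $0<c<1$. Suppose some $\eps$-additive algorithm runs in time $2^{O(1/\eps^{1+\gamma/2-c})}|I|^{O(1)}$ on all instances with $m\le\eps^{-\gamma}$. Then 3SAT with $N$ clauses can be decided in time $2^{O(N^{1-c/5})}$.
\end{theorem}

A refutation of ETH has recently been announced \cite{ethfalse}, and we do not assume ETH. \Cref{thm:hard} is an unconditional reduction. To read it as a lower bound, one needs only the weaker assumption that 3SAT has no $2^{O(N^{1-c})}$-time algorithm for any $c>0$; see \cite{sh} for assumptions of this kind.

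\begin{corollary}
Under that assumption, for every $\gamma>0$, the infimum of those $a$ for which instances with $m\le\eps^{-\gamma}$ have an $\eps$-additive algorithm with time $2^{O(1/\eps^{a})}|I|^{O(1)}$ equals $\min\{1+\gamma/2,\,2\}$. For unrestricted $m$ it equals $2$.
\end{corollary}

\Cref{sec:algo} describes the algorithm and \cref{sec:analysis} bounds its error. \Cref{sec:hard} proves \cref{thm:hard} and can be read independently. \Cref{sec:discuss} lists what remains open.

\subsection{Preliminaries}

We write $\log$ for the base-2 logarithm, and $H(q)=\sum_{x\in q}x\log(1/x)$ for any multiset $q$ of positive numbers. The elements of $q$ are its \textit{atoms}. We say $q$ \textit{refines} $p$ if its atoms can be partitioned into groups whose sums are the states of $p$. Every coupling is a common refinement of its marginals. Conversely, a common refinement $q$ gives a coupling of entropy at most $H(q)$, by merging atoms that lie in the same state of every $p_i$.

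We use the greedy guarantee of \cite{profile} in the following rescaled form.

\begin{theorem}[\cite{profile}]\label{thm:greedy}
Let $r_1,\dots,r_m$ be non-negative vectors with the same total mass $\rho\le1$, and let $F_i(t)$ be the total mass of the entries of $r_i$ that are at most $t$. In polynomial time, the greedy algorithm couples them with entropy at most
\[
\frac1{\ln2}\int_0^1\max_iF_i(t)\,\frac{dt}t+\frac{1+\log e}{2}\,\rho .
\]
\end{theorem}

\section{$\eps$-approximate coupling algorithm}\label{sec:algo}

View the states of each $p_i$ as bins. We want one collection of items that fills all $m$ systems of bins exactly. As in \cite{compton}, we restrict item sizes to a floating-point grid.

\textbf{Sketch of a direct approach.} A configuration linear program (LP) can choose how much mass to give each size and place that mass in all distributions at once. Its solution can be rounded cheaply in states smaller than a suitable power of $\eps$. The larger states need integral choices, and there are $2^{\tilde O(1/\eps)}$ of these per distribution. Trying every combination costs $2^{\tilde O(m/\eps)}$. The choices cannot simply be made separately: each one determines which items are left for the smaller states, and this effect may persist across many scales.

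\textbf{Motivation for a faster approach.} Wang \cite{wang} breaks this dependence at a scale that carries very little mass, enumerates the atoms above that scale, and uses a configuration LP with scale-by-scale rounding below it. We follow the same outline. However, a scale of mass $O(\eps)$ may lie $1/\eps$ scales down, and enumerating that far costs $2^{\tilde O(1/\eps^2)}$.

We stop earlier. Among the first $R$ windows of scales, one has mass at most $1/R$. Linear grouping \cite{fl} reduces it to $\tilde O(1/(R\eps))$ sizes. For each distribution, we guess how much of each of these sizes goes into the states above the window. The whole guess has $\tilde O(R/\eps+m/(R\eps))$ bits, which suggests $R\approx\sqrt m$.

\textbf{The algorithm.} Let $\delta\le1/64$ be a power of two, to be chosen in terms of $\eps$. Set
\[
\lambda=\log(1/\delta),\qquad T=\delta^4,\qquad \eta=\delta^7,\qquad R=\min\{\lceil\sqrt m\rceil,\,2/\delta\}.
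\]

\step{Sizes and shelves.} The \textit{cutoff} of a number $x>0$ is $c(x)=\delta^2\min\{2^{\lfloor\log x\rfloor},T\}$. Discard states of mass zero, and let $s_{\min}$ be the least of $\delta^{2R}T$ and the cutoffs of all states. The \textit{sizes} are the points of
\[
\G=\{2^{-l}(1+j\delta): l\in\mathbb Z,\ j\in\{0,\dots,1/\delta-1\}\}\cap[s_{\min},1].
\]
Rounding $x\in[s_{\min},1]$ down to $\G$ loses at most $\delta x$. Summing a geometric series gives
\begin{equation}\label{eq:gridsum}
\sum_{s\in\G,\ s\le y}s\le4y/\delta .
\end{equation}
A \textit{shelf} consists of all states of one distribution that have the same cutoff. The states of mass at least $T$ form the \textit{top shelf}. Every other shelf consists of the states in some range $[2^{-l},2^{1-l})$.

\begin{definition}
For a state of mass $p$, let $\mathcal K(p)$ be the set of vectors $y$, indexed by the sizes $s>c(p)$, with $y(s)\in s\mathbb Z_{\ge0}$ and $\sum_sy(s)\le p$. A \emph{plan} for a shelf $S$ is a vector $Y\in\mathbb R_{\ge0}^{\G}$ whose total mass is that of $S$ and whose restriction to the sizes above the cutoff lies in the Minkowski sum $\sum_{p\in S}\mathcal K(p)$. A \emph{relaxed plan} is defined in the same way with $\operatorname{conv}\mathcal K(p)$ in place of $\mathcal K(p)$.
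\end{definition}

Plans are always stored with their decomposition into summands. For vectors indexed by $\G$, put
\[
\cost(\mu)=\sum_s\mu(s)\log(1/s),\qquad \|\Delta\|=\sum_s\Delta(s)\,(\lambda+\log(1/s)).
\]

\step{Guesses.} Consider a boundary $\theta\in\{T\delta^{2r}:0\le r<R\}$. Its \textit{window} is $\G\cap(\delta^2\theta,\theta)$, and sizes $s\le\delta^2\theta$ are \textit{deep}. A shelf is \textit{upper} if its states have mass at least $\theta$, and \textit{lower} otherwise. Deep sizes are at or below the cutoff of every upper shelf. There are $J=O(R\lambda/\delta)$ sizes that are not deep.

A \textit{guess} consists of $\theta$ and vectors $g_1,\dots,g_m$ on these $J$ sizes, with entries in $\eta\mathbb Z\cap[0,1]$. We require that the $g_i$ agree on all sizes $s\ge\theta$, and that inside the window they are supported on a common set of at most $1/(R\delta)$ sizes. We extend each $g_i$ by zero to the deep sizes.

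\step{Upper shelves.} For each $i$ separately, we look for a plan for the top shelf and relaxed plans for the other upper shelves whose sum equals $g_i$ on every size that is not deep. We list the vectors in the Minkowski sum for the top shelf, by adding one state at a time, and solve one feasibility LP for each.

\step{Lower shelves.} Let $\Delta_0(s)=\eta$ for $s>\delta^2\theta$, let $\Delta_0(\delta^2\theta)=J\eta$, and let $\Delta_0(s)=0$ otherwise. We solve one LP for all distributions together. Its variables are a vector $\mu\ge0$, a relaxed plan $Y_S$ for each lower shelf, and vectors $z_i\ge0$ supported on the deep sizes. The total mass of $g_i+z_i$ must equal that of the upper shelves of $p_i$. The LP is
\begin{equation}\label{eq:lp}
\text{minimize }\cost(\mu)\quad\text{subject to}\quad
\Big|g_i(s)+z_i(s)+\sum_{S\text{ lower shelf of }p_i}Y_S(s)-\mu(s)\Big|\le\Delta_0(s)\quad\text{for all }i,s.
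\end{equation}

\begin{algorithm}[h]
\caption{$\eps$-additive coupling}\label{alg:main}
\begin{algorithmic}[1]
\For{each guess $(\theta,g_1,\dots,g_m)$}
\State Solve the upper-shelf problem for each $i$; skip this guess if one is infeasible.
\State Solve \eqref{eq:lp}; skip this guess if it is infeasible.
\EndFor
\State Keep the guess with the least LP value.
\State For each $i$, replace the deep part of each upper plan by a multiple of $z_i$ with the same mass.
\State Convert the relaxed plans into plans by \cref{lem:round}.
\State \Return the coupling given by \cref{lem:couple}.
\end{algorithmic}
\end{algorithm}

\step{Running time.} If $R=2/\delta$, the guesses vanish on the window. Otherwise they have at most $m/(R\delta)\le R/\delta$ free entries there. The window has $2^{O(\lambda/\delta)}$ subsets, so there are $2^{O(R\lambda^2/\delta)}$ guesses in all. Each shelf involves $O(\lambda/\delta)$ sizes above its cutoff, each at most $\delta^{-6}$ times per state, and at most $\delta^{-6}$ times in total on the top shelf. Hence each $\mathcal K(p)$, and the Minkowski sum for each top shelf, has $2^{O(\lambda^2/\delta)}$ elements. Also $|\G|=O((|I|+R\lambda)/\delta)$. The total time is therefore $2^{O(R\lambda^2/\delta)}|I|^{O(1)}$. The appendix covers arithmetic and the representation of the output.

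\section{Algorithm approximation error analysis}\label{sec:analysis}

We first show that some guess has LP value close to $H(\opt)$. We then show that every LP solution yields a coupling of nearly the same cost.

\subsection{Discretizing an optimal coupling}

\begin{lemma}\label{lem:structure}
There are a boundary $\theta$, a vector $\mu^*$, and plans for all shelves, such that the plans of each $p_i$ sum to $\mu^*$, at most $1/(R\delta)$ window sizes have $\mu^*(s)>0$, and $\cost(\mu^*)\le H(\opt)+O(\delta\lambda^2)$.
\end{lemma}

\begin{proof}
The $R$ windows are disjoint. Choose one such that the atoms of $\opt$ that round down into it have total mass at most $1/R$, and call these the window atoms.

We divide each atom $x$ into a \textit{core} $s(x)\in\G\cup\{0\}$ and a \textit{crumb} $x-s(x)$. Atoms below $s_{\min}$ have core $0$. Any other atom outside the window is rounded down to $\G$. The window atoms are scanned in decreasing order and gathered into batches, and a batch is closed as soon as its mass reaches $\delta$. All atoms of a closed batch take as their core the rounding of its last atom. Atoms of the final, unclosed batch have core $0$. There are at most $1/(R\delta)$ closed batches.

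In a closed batch $x_1\ge\dots\ge x_k$ we have $\sum_{j<k}x_j<\delta$, so $\sum_j(x_j-x_k)\le\delta\ln(x_1/x_k)$. These logarithms sum to at most $\ln(1/\delta^2)$ over all batches. The unclosed batch has mass less than $\delta$, and rounding to $\G$ loses at most $\delta$ more. Thus the crumbs of atoms $x\ge s_{\min}$ have total mass $O(\delta\lambda)$.

Assign each core to its own size. Assign the crumb of $x$ to the size $\max\{s_{\min},c(x)\}$, or to $\delta^2\theta$ if that size is in the window. This defines $\mu^*$. Each crumb is at or below the cutoff of every state containing its atom, and the cores in a state fit inside it. So the placement of $\opt$ in $p_i$ gives plans that sum to $\mu^*$.

Atoms below $s_{\min}$ only become cheaper. For any other atom, the crumb is assigned to a size at least $\delta^8x/2$. Since $s\log(x/s)\le(x-s)\log e$, the cost of that atom rises by $O(\lambda)$ times its crumb.
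\end{proof}

\subsection{The correct guess}

\begin{claim}\label{claim:guess}
Some guess is not skipped and has LP value at most $\cost(\mu^*)$.
\end{claim}

\begin{proof}
Take $\theta$ and the plans from \cref{lem:structure}. For $s>\delta^2\theta$, let $g_i(s)$ be the mass of size $s$ in the upper plans of $p_i$, rounded down to a multiple of $\eta$. Lower shelves use no size $s\ge\theta$, so the $g_i$ agree on those sizes. Hence this is a valid guess.

Every size above the top cutoff $\delta^6$ is a multiple of $\eta$. So we can round the upper totals down to $g_i$ without changing the part of the top plan above its cutoff. Move the removed mass to size $\delta^2\theta$ in the same shelf. The other plans remain relaxed plans, because $\operatorname{conv}\mathcal K(p)$ is closed under decreasing coordinates toward zero. Thus the upper-shelf problems are feasible.

Let $z_i$ be the deep part of the sum of these modified plans. With $\mu=\mu^*$ and the original lower plans, it satisfies \eqref{eq:lp}, since less than $\eta$ was moved from each of $J$ sizes.
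\end{proof}

\subsection{Rounding relaxed plans}

Here we use the standard rounding of a basic solution to a configuration LP \cite{kk}.

\begin{lemma}\label{lem:round}
There is a vector $\Delta_1$ with $\|\Delta_1\|=O(\delta^2\lambda^3)$ such that, for each $i$, relaxed plans for the non-top shelves of $p_i$ can be converted into plans while changing their sum by at most $\Delta_1(s)$ at each size $s$.
\end{lemma}

\begin{proof}
Consider the shelf $S$ of states in $[2^{-l},2^{1-l})$, where $l>4\lambda$. There are $d_0=(2\lambda+1)/\delta$ sizes in $[\delta^22^{-l},2^{1-l})$. The convex weights that express the relaxed plan satisfy $|S|$ normalization equations and at most $d_0$ further equations. In a basic solution of this system, at most $d_0$ states use more than one element of $\mathcal K(p)$. Replace the summands of those states by zero, and move their mass to the cutoff size.

The result is a plan. Only these $d_0$ sizes change, each by at most $2d_02^{-l}$. Let $\Delta_1$ be the sum of these bounds over $l$, which does not depend on $i$. Then
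\[
\|\Delta_1\|\le\sum_{l>4\lambda}2d_0^2\,2^{-l}(l+3\lambda)=O(\delta^2\lambda^3).\qedhere
\]
\end{proof}

\subsection{From plans to a coupling}

\begin{lemma}\label{lem:couple}
Suppose the plans of $p_i$ sum to $Y_i$, and $|Y_i(s)-\mu(s)|\le\Delta(s)$ for all $i,s$. Then we can construct a coupling of entropy at most $\cost(\mu)+O(\delta\lambda+\|\Delta\|)$.
\end{lemma}

\begin{proof}
In each shelf, share the part of the plan at or below the cutoff among the states, in proportion to their unused capacity. A state of mass $p$ then has a vector $y_p$ of total mass $p$, supported on sizes at most $p$, and $y_p(s)$ is a multiple of $s$ whenever $s>\delta^2p$.

Create $N_s=\lfloor\min_iY_i(s)/s\rfloor$ atoms of mass $(1-5\delta)s$ for each size $s$. Each state offers $\lceil y_p(s)/s\rceil$ slots for these atoms, so each distribution has enough slots. Fill them starting from the smallest state. By \eqref{eq:gridsum}, a state receives at most $(1-5\delta)(1+4\delta)p\le(1-\delta)p$. Its residual mass is therefore at least $\delta p$.

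Let $\rho(s)=\max_iY_i(s)-(1-5\delta)N_ss$. The floor in $N_s$ matters only for $s\le\delta^2$, so \eqref{eq:gridsum} gives
\[
\sum_s\rho(s)\le9\delta+2\sum_s\Delta(s).
\]
Fix $i$ and $t$, and let $y(s)$ be the sum of $y_p(s)$ over the states of $p_i$ with $p\le t$. These states are filled first, so they receive at least $\min\{N_s,y(s)/s\}$ atoms of size $s$. Their total residual is thus at most
\[
\sum_{s\le t}\Big(y(s)-(1-5\delta)\min\{N_ss,y(s)\}\Big)\le\sum_{s\le t}\rho(s).
\]
The inequality holds termwise, because the summand increases with $y(s)$ and $y(s)\le\max_iY_i(s)$.

A residual of mass at most $t$ comes from a state of mass at most $t/\delta$. So \cref{thm:greedy} applies with $F_i(t)\le\sum_{s\le t/\delta}\rho(s)$, and couples the residuals with entropy at most $\sum_s\rho(s)(\log(1/s)+\lambda+2)$. Together with the atoms already placed, the entropy is at most
\[
\sum_s\max_iY_i(s)\log(1/s)+O(\delta)+(\lambda+2)\sum_s\rho(s)\le\cost(\mu)+O(\delta\lambda+\|\Delta\|).\qedhere
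\]
\end{proof}

\subsection{Concluding the analysis}

\begin{proof}[Proof of \cref{thm:alg}]
By \cref{lem:structure,claim:guess}, the chosen LP solution has $\cost(\mu)\le H(\opt)+O(\delta\lambda^2)$. After the deep parts are replaced, the upper plans of $p_i$ sum to $g_i+z_i$. So \cref{lem:couple} applies with $\Delta=\Delta_0+\Delta_1$. Since $R\le2/\delta$, we have $\|\Delta_0\|=O(J\eta R\lambda)=O(\delta)$. Hence $H(\alg)\le H(\opt)+O(\delta\lambda^2)$.

Take $\delta=\Theta(\eps/\log^2(1/\eps))$ with a small enough constant. Then the error is at most $\eps$, and $R\lambda^2/\delta=O(\min\{\sqrt m,1/\eps\}\log^6(1/\eps)/\eps)$.
\end{proof}

\section{Running time lower bound}\label{sec:hard}

We reduce from approximating the minimum vertex cover $\vc(G)$ of a bounded-degree graph.

\begin{theorem}\label{thm:reduction}
Fix a degree bound and a power of two $K\ge32$, and let $\Lambda=128K$. Let $G$ be a graph obeying the degree bound, on $N=K^{2g+d}$ vertices, where $g\ge1$ and $d\ge0$. Put $P=K^g$ and $B=K^d$. In time $2^{O(P\log^2N)}$ one can construct $O(P^2\log N)$ distributions such that the entropy of any coupling within $1/(P\Lambda^d\log^{20}N)$ of optimal determines $\vc(G)$ up to an additive $O(N/\log N)$.
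\end{theorem}

In this section, constants may depend on $K$ and the degree bound, and $N$ is sufficiently large. Notation from the previous two sections is not reused with its earlier meaning.

\textbf{Motivation.} The coupling will encode a vertex cover across about $P$ blocks of scales, with $PB$ vertices per block. A vertex is selected by making its atoms slightly smaller, at a small cost in entropy. Most of the distributions each test up to $B$ edges. To test an edge, the distribution must choose which endpoint is to be selected, and such an indivisible choice can be forced only among the largest atoms. We therefore build a \textit{wire} of bins that carries the choice down through all the scales.

The main difficulty is that space wasted at one scale can be reused by smaller atoms, which could let the signal fade. We exclude this with a potential function. Encoding identities by digits, with convexity forcing the digits to agree, goes back to Behrend \cite{behrend}. Digit encodings and related progression-free sets underlie the scheduling lower bounds of \cite{cjz,ctv}, and Behrend-type labels also appear in \cite{wang}.

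\subsection{Routing the graph}

Identify the vertices with $\{0,\dots,K-1\}^{2g+d}$. Orient the edges arbitrarily. By K\H{o}nig's edge-coloring theorem, they split into $O(1)$ partial injections, and we extend each to a permutation. By Bene\v{s}'s theorem \cite{benes}, a permutation of this set is a composition of $2(2g+d)-1$ permutations that each alter only one fixed coordinate, and these can be found in polynomial time.

Keep the original vertices as one \textit{layer}, and add a new copy of the vertex set as a layer for each intermediate stage of each permutation. Replace each edge by its route through these layers, and call the resulting graph $G'$. Each edge of $G$ has been subdivided by $2(2g+d-1)$ vertices, so
\[
\vc(G')=\vc(G)+(2g+d-1)|E(G)|.
\]
There are $\ell=\Theta(\log N)$ layers, and every edge of $G'$ joins two different layers.

Write a vertex of $G'$ as $(\beta,r,v)$. The \textit{block} $\beta\in\{1,\dots,R\}$ records the layer and the first $g$ coordinates, where $R=\ell P$. The \textit{position} $r\in\{1,\dots,P\}$ records the next $g$ coordinates. The \textit{index} $v\in\{0,\dots,K-1\}^d$ is the rest.

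Two directed edges belong to the same \textit{class} if their tails have the same block and position, their heads have the same block and position, and they have the same \textit{shift}, meaning head index minus tail index. Each stage alters one coordinate, so each pair $(\beta,r)$ meets $O(1)$ classes. Hence each block meets $O(P)$ classes, and there are $O(RP)$ classes in all. Within a class, the tails have distinct indices, the heads have distinct indices, and the tail block differs from the head block.

\subsection{Constructing the distributions}

We work with unnormalized masses and call the states \textit{bins}.

\step{Parameters.} Let $Q$ be the power of two in $[\log^2N,2\log^2N)$, and put $\omega=\Lambda^{-d}/Q$. \textit{Level} $k\ge0$ has unit $u_k=8^{-k}$. Let $A$ be least with $8^A\ge R$, and put $h=8^{-A}$. Let $L=O(\log N)$ be least with $8^{L-A-1}\ge Q^7P/\omega$. Block $\beta$ owns the levels $\beta L,\dots,(\beta+1)L-1$, and has parameters
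\[
k_\beta=\beta L+A,\qquad n_\beta=8^{\beta L},\qquad \Delta_\beta=Q^{-5}\omega u_{k_\beta},\qquad \sigma_\beta=\frac{\Delta_\beta}{Q^2P}.
\]
The following do not depend on $\beta$:
\[
n_\beta u_{k_\beta}=h,\qquad \zeta:=n_\beta\sigma_\beta=\frac{Q^{-7}\omega h}{P},\qquad W:=2Bn_\beta\Delta_\beta=2Q^{-5}\omega Bh .
\]
All these quantities are powers of two. The unit of the last level of block $\beta$ divides $\sigma_\beta$, and $u_{k_\beta}$ divides $\zeta$. The number $\zeta$ will be the price of selecting one vertex.

\step{The tree.} Wires follow a rooted tree in which each node $\nu$ has a level and a count $n_\nu$. The \textit{main path} is $\mathrm I_0,\mathrm{II}_0,\mathrm I_1,\mathrm{II}_1,\dots,\mathrm I_{RL},\mathrm{II}_{RL}$, starting at the root. The nodes $\mathrm I_k$ and $\mathrm{II}_k$ have level $k$ and counts $8^k$ and $2\cdot8^k$. For each block $\beta$, a \textit{branch} hangs from $\mathrm I_{\beta L}$. It is a path with one node of count $n_\beta$ at each level $\beta L+1,\dots,k_\beta-1$. Its last node is the \textit{terminal} of the block.

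\step{Types and templates.} Atoms come in three families of types.
\begin{itemize}
\item \textit{Tree types.} Each pair $(\nu,v)$ of a node and an index has types $Z,U$ and, unless $\nu$ is the root, four \textit{rail} types $X^0,Y^0,X^1,Y^1$. All have the level of $\nu$.
\item \textit{Vertex types.} Each pair $(\beta,v)$ has a \textit{group} of $P+1$ types at level $k_\beta$: one for each vertex $(\beta,r,v)$, and a \textit{dummy}.
\item \textit{Plain types.} There is one at every level $k\ge0$. The plain type at the last level of a block is its \textit{filler}.
\end{itemize}
For each \textit{side} $i\in\{0,1\}$, the pair $(\nu,v)$ has two \textit{templates}. The $Z$-template consists of its own $Z$, its own $Y^i$ (omitted at the root), and $n_{\nu'}/n_\nu$ copies of the type $Y^{1-i}$ of $(\nu',v)$ for each child $\nu'$. The $U$-template is the same with $U$ in place of $Z$ and $X$ in place of $Y$.

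\step{Sizes.} Each type has a \textit{label} $\lab=\sum_{j=-10}^da_j\Lambda^{-j}$ with digits $a_j\in\{0,\dots,K-1\}$. Plain types have label $0$. For the others, the digits are as follows.
\begin{itemize}
\item One of $a_{-10},\dots,a_{-1}$ is $1$ and the rest are $0$. This digit records the \textit{role}. Each of the three kinds of node ($\mathrm I$, $\mathrm{II}$, branch) has three roles, for $\{Z,U\}$, $\{X^0,Y^0\}$, and $\{X^1,Y^1\}$. Vertex types have the tenth role.
\item The digit $a_0$ is $8$ for $X^0$ and $X^1$. For $Z$, it counts $8$ for each rail of its own level in its template and $1$ for each rail of the next level, so it is at most $25$. It is $0$ for all other types.
\item The digits $(a_1,\dots,a_d)$ are the index $v$.
\end{itemize}
A type $\tau$ of level $k$ has \textit{nominal size} $\bar s(\tau)=u_k(1+\lab(\tau)/Q)$. By the choice of $a_0$, the two templates on a side have equal nominal size.

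The \textit{size} $s(\tau)$ is the nominal size plus an offset. The type $Z$ at the terminal of block $\beta$ has offset $\Delta_\beta$. The vertex $a=(\beta,r,v)$ has offset $\Delta_\beta/2+r\sigma_\beta\le\Delta_\beta$, and we write $t_a$ for its size. All other offsets are zero.

The \textit{reference multiset} $q_0$ has $n_\nu$ atoms of each type of each $(\nu,v)$, $n_\beta$ atoms of each vertex type of block $\beta$ (dummies included), and fillers of total mass $W$ in each block. Its total mass is $M=O(RLB)$.

\step{Base distributions.} Obtain $p_0$ from $q_0$ by merging, in each block, fillers of total mass $BP\zeta$ into \textit{reserve bins} of size $u_{k_\beta}$. For each block $\beta$, obtain $p_\beta$ from $q_0$ by merging all atoms of size at least $u_{k_\beta}$ into one bin and forming the reserve bins of the later blocks only.

\step{Test distributions.} There is one for each class. A \textit{single} is a bin whose only template is one atom of a given type; initially its size is that of the type. Start with the following bins:
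\begin{itemize}
\item $n_\nu$ bins for each $(\nu,v)$ and each side, with the size of the $Z$-template;
\item a single for each vertex-type atom of $q_0$;
\item the reserve bins of $p_0$, regarded as singles of plain type.
\end{itemize}
Now take each edge of the class, and let $v$ be the index of its tail. We call $v$ the \textit{wire} of the edge. Link the tail to side $0$ and the head to side $1$. For an endpoint $a$ in block $\beta$ linked to side $i$, make three changes:
\begin{enumerate}
\item Shrink each single of $a$ by $\sigma_\beta$.
\item Delete the $n_\beta$ dummy singles of the group of $a$.
\item Add that dummy to the size, and to both templates, of each side-$i$ bin of index $v$ at the terminal of $\beta$.
\end{enumerate}
In each block, the terminal offsets create excess capacity $W/2$, the reserve bins add $BP\zeta\le W/2$, and shrinking removes at most $B\zeta$. The net excess lies in $[0,W]$. Add filler singles of total mass $W$ minus this excess. The distribution then has total mass $M$.

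The \textit{level} of a bin in a test distribution is that of its node or type. A template of a level-$k$ bin has $c_0\le4$ atoms of level $k$ and $c_1\le4$ atoms of level $k+1$, with $8c_0+c_1\le33$. In particular, the bin is smaller than $5u_k$.

This gives $1+R+O(RP)=O(P^2\log N)$ distributions. There are $O(RL)=O(P\log^2N)$ levels in use, so the construction takes time $2^{O(P\log^2N)}$. For a common refinement $q$ of these distributions, define
\[
E(q)=\sum_{x\in q_0}x\ln x-\sum_{x\in q}x\ln x=M\ln2\cdot\big(H(q/M)-H(q_0/M)\big).
\]

\subsection{From covers to couplings}

\begin{lemma}\label{lem:complete}
Some common refinement has $E(q)/\zeta\le\vc(G')+O(N/\log N)$.
\end{lemma}

\begin{proof}
Start from $q_0$ and a minimum vertex cover. For each vertex $a$ of the cover, in block $\beta$, shrink its $n_\beta$ atoms by $\sigma_\beta$ and turn the freed mass $\zeta$ into atoms of size $u_{k_\beta}$. This adds
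\[
n_\beta\Big((t_a-\sigma_\beta)\ln\frac{t_a}{t_a-\sigma_\beta}+\sigma_\beta\ln\frac{t_a}{u_{k_\beta}}\Big)\le\zeta\,(1+O(1/Q))
\]
to $E$. Since $G'$ has $\ell N$ vertices and $\ell/Q=O(1/\log N)$, the bound follows. It remains to pack $q$.

In $p_0$, the new atoms go into reserve bins and all other non-filler atoms go into their own bins. The gaps in block $\beta$ are multiples of $\sigma_\beta$, so fillers close them exactly. The same works for $p_\beta$, whose large bin receives all atoms of size at least $u_{k_\beta}$.

In a test distribution, choose for each wire a side $i$ whose linked endpoint is in the cover; unused wires take $i=0$. At every node, fill side $i$ with $Z$-templates and side $1-i$ with $U$-templates. This uses each tree atom exactly once. The endpoint on side $i$ has shrunken atoms, which fit its singles, and its dummies go into the terminal bins. On side $1-i$, each terminal bin has $\Delta_\beta$ to spare. So the other endpoint's atoms fit there in place of the dummies, and those dummies go into that endpoint's singles. All remaining vertex-type atoms use their own singles, and the new atoms use reserve bins. Again the gaps are multiples of $\sigma_\beta$, and the mass balance in each block shows that the fillers close them exactly.
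\end{proof}

\subsection{Atoms of an arbitrary coupling}

Fix any common refinement $q$, along with its packing into each distribution, and write $E=E(q)$. Let $D(t)$ be the mass of atoms larger than $t$ in $q_0$, minus the same quantity for $q$.

An atom larger than $t$ must lie in a bin larger than $t$. The bins of $p_0$ larger than $t$ have the same total mass as the atoms of $q_0$ larger than $t$, unless $t$ is at least the filler size of some block $\beta$ and less than $u_{k_\beta}$. In that case the bins of $p_\beta$ have this property. Therefore
\[
D(t)\ge0\quad\text{for all }t>0,\qquad\text{and}\qquad E=\int_0^\infty D(t)\,\frac{dt}t .
\]
Put $E_k=\int_{u_{k+1}}^{u_{k-1}}D(t)\,dt/t$, so that $\sum_kE_k\le2E$.

Give each atom $x$ the smallest type $\tau_x$ with $s(\tau_x)\ge x$, and the level of that type. This type exists because $D\ge0$, and the plain types ensure $s(\tau_x)\le8x$. Write $\tau^+$ for the next larger type after $\tau$. The \textit{surplus} of a type is the amount, if any, by which its number of atoms in $q$ exceeds its number in $q_0$.

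\begin{claim}\label{claim:local}
For each level $k$:
\begin{enumerate}
\item[(i)] $\sum_{x\text{ of level }k}(s(\tau_x)-x)\le8E_k$;
\item[(ii)] $\sum_{\tau\text{ of level }k}D(s(\tau))\ln(s(\tau^+)/s(\tau))\le E_k$;
\item[(iii)] the tree types of level $k$ have total surplus $O(E_k/(\omega u_k))$.
\end{enumerate}
The largest type is omitted in (ii); it has $D(s(\tau))=0$.
\end{claim}

\begin{proof}
For $s(\tau)\le t<s(\tau^+)$, the value $D(t)$ is $D(s(\tau))$ plus the mass of atoms of $q$ in $(s(\tau),t]$. Integrating the first term gives (ii). Integrating the second gives $\sum x\ln(s(\tau^+)/x)$ over the atoms of type $\tau^+$. This yields (i), since $x\ln(s/x)\ge(s-x)/8$ for $s/8\le x\le s$.

The mass of type $\tau$ in $q$ exceeds that in $q_0$ by at most $D(s(\tau))$. So its surplus is at most $\big(D(s(\tau))+\sum_{\tau_x=\tau}(s(\tau)-x)\big)/u_k$. A tree type has $\ln(s(\tau^+)/s(\tau))=\Omega(\omega)$, and (iii) follows from (i) and (ii).
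\end{proof}

\subsection{Most bins follow their templates}

Consider a level-$k$ bin $b$ of a test distribution. Its \textit{main atoms} are those of level at most $k+1$. Let $\short(b)$ be the sum of $s(\tau_x)-x$ over its main atoms, and let $\dust(b)$ be the mass of its other atoms. Call $b$ \textit{regular} if the types of its main atoms form one of its templates, where types with the same level and label are identified.

\begin{lemma}\label{lem:rigid}
There are numbers $f_k\ge E_k$ with $\sum_kf_k=O(Q^3E+Q^2RW)$ such that, in every test distribution and at every level $k$,
\[
\sum_{b\text{ of level }k}\big(\dust(b)+\omega u_k\cdot\mathbf 1[b\text{ is irregular}]\big)\le f_k .
\]
\end{lemma}

It is important that $f_k$ does not depend on the test distribution. To prove the lemma, fix a test distribution and a level $k^*$. We use a potential concentrated near $k^*$.

\textbf{The potential.} Let $\alpha_k=(1-1/Q)^{|k-k^*|}$, and define $\Phi(0)=0$ and $\Phi(k+1)=\Phi(k)+\alpha_k$. The \textit{adjusted index} $\tilde v$ of a type is its index, except that we subtract the shift of the class for vertex types in the head block. Plain types have $\tilde v=0$. All types in a template then have the same adjusted index. Let $\chi(\tau)$ be the number of next-level rails in the template if $\tau$ is a $Z$ type, and $0$ otherwise. For $\tau$ of level $k$, set
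\[
\varphi(\tau)=\Phi(k)+\frac{\alpha_ku_k}{Q\,\bar s(\tau)}\Big(\chi(\tau)+3\sum_{j=1}^d\Lambda^{-j}\tilde v_j^2\Big).
\]
Thus $0\le\varphi(\tau)-\Phi(k)=O(\alpha_k/Q)$, and $\varphi$ is constant on each group.

For a level-$k$ bin $b$ of size $s(b)$, let
\[
\val(b)=\sum_{x\in b}x\,(\varphi(\tau_x)-\Phi(k)).
\]
The \textit{nominal value} of a multiset of types in such a bin is $\sum\bar s(\tau)(\varphi(\tau)-\Phi(k))$. The two templates of a tree bin have the same nominal value. Indeed, changing a next-level rail from $Y$ to $X$ adds $\alpha_ku_k/Q$, and $\chi$ compensates for this. Let $\base(b)$ be that common value. For a single of type $\tau$, let $\base(b)=s(b)(\varphi(\tau)-\Phi(k))$ instead. This is within $O(\alpha_kQ^{-5}\omega u_k)$ of the nominal value of its template.

\begin{claim}\label{claim:global}
$\displaystyle\sum_b(\val(b)-\base(b))\le O\Big(\sum_k\alpha_kE_k+LW\sum_\beta\alpha_{k_\beta}\Big)$.
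\end{claim}

\begin{proof}
We first check that $|\varphi(\tau)-\varphi(\tau^+)|=O(\alpha_k)\ln(s(\tau^+)/s(\tau))$ for $\tau$ of level $k$. This is clear if the levels differ or the labels agree. Otherwise, suppose the labels first differ at digit $j$. Then they differ by at least $\Lambda^{-j}/2$, so the logarithm is $\Omega(\Lambda^{-j}/Q)$, while $\varphi$ changes by $O(\alpha_k\Lambda^{-j}/Q)$. Summation by parts and \cref{claim:local}(ii) now give
\begin{equation}\label{eq:parts}
\sum_{x\in q}x\varphi(\tau_x)-\sum_{x\in q_0}x\varphi(\tau_x)=\sum_\tau D(s(\tau))\,(\varphi(\tau)-\varphi(\tau^+))\le O\Big(\sum_k\alpha_kE_k\Big).
\end{equation}

Writing $k(b)$ for the level of $b$, the first sum in \eqref{eq:parts} equals $\sum_b(s(b)\Phi(k(b))+\val(b))$. We compare the second sum with $\sum_b(s(b)\Phi(k(b))+\base(b))$. Assign the atoms of $q_0$ to bins by their templates, using $Z$-templates on side $0$ and $U$-templates on side $1$, and ignoring whether they fit. Leave the reserve bins empty and the extra fillers unassigned.

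The two expressions agree exactly except at terminal bins, shrunken singles, reserve bins, and unassigned fillers. Within a block, the offsets in terminal bins and the differences between bin size and assigned mass total $O(W)$ in absolute value. Those differences sum to the mass of the unassigned fillers, so we may subtract the constant $\Phi(k_\beta)$ from all potentials there. Across the levels of the block, $\varphi$ and $\Phi$ vary by $O(L\alpha_{k_\beta})$, because $L\le Q$. Hence the block contributes an error of $O(LW\alpha_{k_\beta})$.
\end{proof}

\begin{claim}\label{claim:bin}
Every level-$k$ bin satisfies
\[
\val(b)-\base(b)+Q^2\alpha_k\short(b)\ \ge\ \frac{\alpha_k}{20}\big(\dust(b)+\omega u_k\cdot\mathbf 1[b\text{ is irregular}]\big).
\]
\end{claim}

\begin{proof}
Let $(c_0,c_1)$ be the numbers of level-$k$ and level-$(k+1)$ atoms in a template of $b$. Then
\[
s(b)=(8c_0+c_1)u_{k+1}+O(u_k/Q),\qquad \base(b)=\alpha_k\big(c_1u_{k+1}+O(u_k/Q)\big).
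\]

\textbf{Case 1: $\short(b)\ge u_k/Q$.} Every atom in $b$ has level at least $k-1$, so $\val(b)\ge-O(\alpha_ku_k)$. Both $\base(b)$ and the right-hand side are $O(\alpha_ku_k)$. The term $Q^2\alpha_k\short(b)\ge Q\alpha_ku_k$ dominates.

From now on $\short(b)<u_k/Q$. Then $b$ has no atom of level $k-1$. Its actual counts $(c_0',c_1')$ at levels $k$ and $k+1$ satisfy $8c_0'+c_1'\le8c_0+c_1$, and hence $c_0'\le c_0$.

\textbf{Case 2: $(c_0',c_1')\ne(c_0,c_1)$.} We have
\[
\val(b)\ge\alpha_k\big(s(b)-c_0'u_k-O(u_k/Q)\big)+\alpha_{k+1}\dust(b).
\]
If $c_0'<c_0$, the first term exceeds $\base(b)$ by at least $\alpha_ku_k/2$. Otherwise $c_1'<c_1$. Then the first term is at least $\base(b)-O(\alpha_ku_k/Q)$, and $\dust(b)\ge u_{k+1}-O(u_k/Q)$. Either way the claim holds.

\textbf{Case 3: $(c_0',c_1')=(c_0,c_1)$.} Now $\dust(b)=O(u_k/Q)$, so every dust atom has level at least $k+\log_8Q-O(1)$. Each unit of dust therefore contributes at least $\Gamma\alpha_k$ to $\val(b)$, for some $\Gamma=\Omega(\log Q)$.

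If $b$ is a regular single, its main atom has mass $s(b)-\dust(b)$. So $\val(b)-\base(b)\ge(\Gamma-1)\alpha_k\dust(b)$, and we are done.

For the remaining bins, let $V$ be the nominal value of the main atoms minus that of a template. Then
\begin{equation}\label{eq:V}
\val(b)-\base(b)\ge V+\Gamma\alpha_k\dust(b)-2\alpha_k\short(b)-O(\alpha_kQ^{-5}\omega u_k).
\end{equation}
The last term is absent for tree bins. A regular tree bin has $V=0$, which settles that case. So suppose $b$ is irregular.

Give weight $w_x=8$ to level-$k$ atoms and $w_x=1$ to level-$(k+1)$ atoms. Let $\kappa_j$ be the weighted sum of digit $j$ over the main atoms, minus the same sum for a template. It is an integer with $|\kappa_j|\le33K$, and it is the same for both templates. The nominal sizes differ by $(u_{k+1}/Q)\sum_j\kappa_j\Lambda^{-j}$. The bin is exactly full, so the absolute value of this difference is at most $\dust(b)+\short(b)+O(Q^{-5}\omega u_k)$. Thus, if $j^*$ is the first digit with $\kappa_{j^*}\ne0$,
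\begin{equation}\label{eq:waste}
\dust(b)+\short(b)\ge\frac{u_{k+1}\Lambda^{-j^*}}{3Q}.
\end{equation}

Suppose $\kappa_j=0$ for all $j\le0$. Since $c_1<8$, the role digits determine the number of atoms of each role at each level, so these numbers match the template. For a tree bin, digit $0$ then forces either $Z$ with only $Y$ rails, or $U$ with only $X$ rails. So the main atoms match a template except for their indices. Let $\tilde v$ be the adjusted index of the template, and let that of the main atom $x$ be $\tilde v+\delta_x$. Then
\begin{equation}\label{eq:convex}
V=\frac{\alpha_ku_{k+1}}Q\sum_{j=1}^d\Lambda^{-j}\bigg[\sum_{x:\,w_x=1}\delta_{x,j}+3\sum_x\frac{\alpha_{k(x)}}{\alpha_k}\,w_x\big(\delta_{x,j}^2+2\tilde v_j\delta_{x,j}\big)\bigg],
\end{equation}
where $k(x)$ is the level of $x$. Every bracket is $O(1)$ in absolute value. Also $\kappa_j=\sum_xw_x\delta_{x,j}$ and $\alpha_{k(x)}/\alpha_k=1+O(1/Q)$. So whenever $\kappa_j=0$, the $j$th bracket is at least
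\[
(3-O(1/Q))\sum_x\delta_{x,j}^2-(1+O(1/Q))\sum_x|\delta_{x,j}|\ \ge\ \sum_x\delta_{x,j}^2 .
\]

If all $\kappa_j$ vanish, then some $\delta_{x,j}\ne0$ because $b$ is irregular. Hence $V\ge\alpha_k\omega u_k/8$, and \eqref{eq:V} gives the claim.

Otherwise $j^*$ exists, and $V\ge-O(\alpha_ku_k\Lambda^{-j^*}/Q)$. For $j^*\ge1$ this follows from \eqref{eq:convex}. For $j^*\le0$ it holds because equal counts give $|V|=O(\alpha_ku_k/Q)$. Both $\Gamma$ and $Q^2$ tend to infinity with $N$, and $\omega\le\Lambda^{-j^*}/Q$. So \eqref{eq:V} and \eqref{eq:waste} give the claim.
\end{proof}

\begin{proof}[Proof of \cref{lem:rigid}]
By \cref{claim:local}(i), $\sum_b\alpha_{k(b)}\short(b)=O(\sum_k\alpha_kE_k)$. Sum \cref{claim:bin} over all bins, apply \cref{claim:global}, and keep only level $k^*$ on the right, where $\alpha_{k^*}=1$. This proves the required inequality with
\[
f_{k^*}=C\Big(Q^2\sum_k(1-1/Q)^{|k-k^*|}E_k+LW\sum_\beta(1-1/Q)^{|k_\beta-k^*|}\Big)
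\]
for a constant $C\ge1$. Summing over $k^*$ multiplies each term by $O(Q)$.
\end{proof}

\subsection{From couplings to covers}

\begin{lemma}\label{lem:sound}
Every common refinement has $E/\zeta\ge\vc(G')-O(N/\log N)$.
\end{lemma}

\begin{proof}
The graph $G'$ has $RPB=\ell N$ vertices, so we may assume $E\le RPB\zeta\le Q^{-7}\omega B$. Since $RW\le2Q^{-5}\omega B$, \cref{lem:rigid} gives $F:=\sum_kf_k=O(Q^{-3}\omega B)$.

\step{Most edges have small error.} In a given test distribution, let $\err(\nu,v)$ be the number of irregular bins of $(\nu,v)$, plus the total surplus of its types, all divided by $n_\nu$. The \textit{error} of an edge with wire $v$ is the sum of the following terms in its own test distribution:
\begin{itemize}
\item $\err(\nu,v)$, for every node on the main path or on the branches of its two blocks;
\item for each endpoint, the number of irregular singles of its group divided by $n_\beta$, and the dust in the singles of its group divided by $h$;
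\item for each endpoint, the fraction of its linked terminal bins with $\short(b)>\Delta_\beta/2$.
\end{itemize}
Edges of one class use different wires and groups. Main-path nodes have $n_\nu u_k\ge1$, and branch nodes have $n_\nu u_k\ge h$. By \cref{claim:local,lem:rigid}, the total error of a class is therefore
\[
O\bigg(\frac F\omega+\frac1{\omega h}\sum_k\big(f_k+Q^5E_k\big)\bigg),
\]
where $k$ runs over the levels of its two blocks. There are $O(RP)$ classes, each block meets $O(P)$ of them, and $1/h<8R$. So the total error of all edges is $O(RP(F+Q^5E)/\omega)=O(RPB/Q^2)$. All but $O(RPB/Q)=O(N/\log N)$ edges thus have error at most $1/Q$. Fix such an edge, and let $v$ be its wire.

\step{The wire preserves the choice.} Let $z(\nu,i)$ be the fraction of the side-$i$ bins of $(\nu,v)$ that are regular with the $Z$-template. Every other regular bin uses an atom of type $U$. Counting those atoms gives
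\[
z(\nu,0)+z(\nu,1)\ge1-\err(\nu,v).
\]
For a child $\nu'$ of $\nu$, counting the atoms of type $Y^{1-i}$ of $(\nu',v)$ gives
\[
z(\nu,i)+z(\nu',1-i)\le1+\err(\nu',v).
\]
Together these imply $z(\nu',i)\ge z(\nu,i)-2\err(\nu',v)$. The root has just one bin on each side, so $z(\mathrm I_0,i)=1$ for some $i$. Let $a=(\beta,r,w)$ be the endpoint linked to that side. At the terminal $\nu$ of block $\beta$, we get $z(\nu,i)\ge1-2/Q$.

\step{That endpoint is paid for.} Let $s_0$ be the size of the dummy in the group of $a$, and fix $t\in[t_a-\sigma_\beta,t_a)$. Note that $t\ge s_0+\Delta_\beta/2$. We count the atoms of $q$ whose type is in this group and whose mass is at most $t$.

A regular linked terminal bin with the $Z$-template and $\short(b)\le\Delta_\beta/2$ contains such an atom, of mass within $\Delta_\beta/2$ of $s_0$. These bins supply mass at least $n_\beta s_0-O(h/Q)$. The singles of $a$, and those of the positions below $r$, have size at most $t$. Each regular one contains such an atom, of mass $s(b)-\dust(b)$. They supply at least their total size minus $O(h/Q)$.

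In $q_0$, the corresponding mass consists only of the dummies and the positions below $r$. So $q$ has more of it, by at least $n_\beta(t_a-\sigma_\beta)-O(h/Q)\ge h(1-O(1/Q))$. This difference equals $D(t)-D(t')$, where $t'$ is the size of the type just below the dummy. Since $D(t')\ge0$,
\begin{equation}\label{eq:paid}
\int_{t_a-\sigma_\beta}^{t_a}D(t)\,\frac{dt}t\ge(1-O(1/Q))\,\frac{h\sigma_\beta}{t_a}=(1-O(1/Q))\,\zeta .
\end{equation}

The intervals in \eqref{eq:paid} are disjoint for different vertices, and $D\ge0$. Hence at most $(1+O(1/Q))E/\zeta\le E/\zeta+O(N/\log N)$ vertices arise in this way. They cover every edge of small error. Adding one endpoint of each remaining edge gives a vertex cover of $G'$.
\end{proof}

\subsection{Concluding the lower bound}

\begin{proof}[Proof of \cref{thm:reduction}]
Divide all masses by $M$. By \cref{lem:complete,lem:sound}, a coupling within $\eps$ of optimal has
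\[
|E/\zeta-\vc(G')|\le O(N/\log N)+\eps M/\zeta .
\]
Moreover $M/\zeta=O(R^2LBPQ^8\Lambda^d)=O(N\cdot P\Lambda^d\log^{19}N)$. For the stated accuracy, the last term is thus $O(N/\log N)$. Finally, $E$ is determined by the entropy of the coupling, and $\vc(G')-\vc(G)$ is known.
\end{proof}

\begin{proof}[Proof of \cref{thm:hard}]
Dinur's PCP theorem \cite{dinur} transforms a 3SAT formula with $N_0$ clauses, in polynomial time, into one with $N_0\log^{O(1)}N_0$ clauses in which every variable occurs $O(1)$ times. Satisfiable formulas remain satisfiable. For unsatisfiable ones, every assignment violates a constant fraction of the new clauses.

Form a graph with a vertex for each occurrence of a literal, joining occurrences in the same clause and occurrences of opposite literals. It has bounded degree, and its independence number is the maximum number of clauses that can be satisfied together. So if it has $N_1$ vertices, estimating its minimum vertex cover within $o(N_1)$ decides the formula.

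Choose $K$ with $7/\log K\le c/16$. Put
\[
g=\Big\lceil\frac{\gamma}{2+\gamma}\log_KN_1\Big\rceil,\qquad d=\max\{0,\lceil\log_KN_1\rceil-2g\},
\]
and add isolated vertices to reach $N=K^{2g+d}=\Theta(N_1)$. Then $P=\Theta(N^{\gamma/(2+\gamma)})$, and $P\Lambda^d=PB\cdot128^d=O(N^{2/(2+\gamma)+c/16})$.

Let $\eps=\Theta(N^{-2/(2+\gamma)-c/8})$ be a power of two. For large $N$, it meets the accuracy required by \cref{thm:reduction}, and $m=O(P^2\log N)\le\eps^{-\gamma}$. The instance has size $2^{O(\sqrt N\log^2N)}$, and $1/\eps^{1+\gamma/2-c}=O(N^{1-c/4})$. The assumed algorithm therefore decides the formula in time $2^{O(N^{1-c/4})}\le2^{O(N_0^{1-c/5})}$.
\end{proof}

\section{Discussion}\label{sec:discuss}

\Cref{thm:alg,thm:hard} identify $\min\{\sqrt m,1/\eps\}/\eps$ as the exponent of the running time, up to an arbitrarily small power of $1/\eps$ and subject to the stated assumption on 3SAT. We have not determined the lower-order factors. Our reduction also needs a growing number of distributions: taking $g=1$ gives the exponent $1$ with $m=O(\log(1/\eps))$. For $m=2$, the matching lower bound is Wang's, which is stated under ETH.

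For R\'enyi entropy of order $\alpha<1$, the bounds of \cite{wang} leave the power of $1/\eps$ between $1/\alpha$ and $1+1/\alpha$. It would be interesting to know whether the number of marginals explains that gap too. Finally, \cref{alg:main} is not practical, and the smallest error achievable at a cost comparable to that of the greedy algorithm remains unknown.

\appendix

\subsection{Arithmetic and output size}

The only irrational numbers in \cref{alg:main} are the coefficients $\log(1/s)$ in \eqref{eq:lp}. Replace each by a rational within $\delta$ of it. Every feasible $\mu$ has total mass at most $2$, so this costs $O(\delta)$ in the final guarantee. All other computations are exact, and the output has exactly the prescribed marginals.

The counts $N_s$ in \cref{lem:couple} can be exponential in $|I|$, but the atoms need not be listed. Number the atoms of one size consecutively. Each distribution assigns them to its states in at most $n$ intervals. Cutting at all interval endpoints leaves at most $mn$ runs, and the atoms of a run have the same joint outcome. We output each run as one atom, which cannot increase the entropy. The construction therefore takes time polynomial in $|I|$ and $|\G|$.

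In \cref{thm:reduction}, it suffices to evaluate $H(q/M)$ and $H(q_0/M)$ to additive accuracy $\eps$. This takes time polynomial in the sizes of the instance and of the returned coupling.

\end{document}
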